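\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate,times}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Dcal{\mathcal{D}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Scal{\mathcal{S}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
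{\bf\LARGE Stein neighbourhoods of complex curves\\[1mm] with rectifiable boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $A$ be a compact bordered complex curve in a complex space which contains no compact curve without boundary, and let $K$ be a holomorphically convex compact set such that $A\cap K$ is $\Oscr(A)$-convex. Forstneri\v c proved that $A\cup K$ has a basis of Stein neighbourhoods if the boundary of $A$ is embedded and of class $\Cscr^2$. We prove this whenever the boundary lies in finitely many rectifiable curves, which may intersect in any way. The result is sharp. It fails for an embedded disc in $\C^2$ whose boundary is a H\"older curve of every exponent less than one, it fails for boundaries which merely have finite length, and it fails if $K$ is only a Stein compact.

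\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Stein compact, complex curve, rectifiable curve, holomorphically convex set

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E10; 32E20; 32U05}
\end{quote}

\section{Introduction}\label{sec:intro}

Approximation and gluing of holomorphic maps near a compact set are usually carried out in a Stein neighbourhood of that set. One therefore wants to recognize the {\em Stein compacts} of a complex space $X$, that is, the compact sets having arbitrarily small open Stein neighbourhoods. The basic examples are the {\em holomorphically convex} compact sets, those which are $\Oscr(\Omega)$-convex in some open Stein neighbourhood $\Omega$. Locally closed Stein subvarieties have Stein neighbourhood bases by a theorem of Siu \cite{Siu} (see also \cite{Coltoiu,Demailly}), but that theorem gives no information at the boundary of a subvariety.

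For curves with boundary, the strongest result known to us is due to Forstneri\v c \cite[Theorem 1.1]{F22}. Let $A\subset X$ be a compact complex curve with embedded $\Cscr^2$ boundary, each of whose irreducible components has nonempty boundary. He proved that $A\cup K$ is a Stein compact for every holomorphically convex compact set $K$ such that $A\cap K$ is $\Oscr(A)$-convex. He singled out the boundary regularity as the hypothesis that might be improved, with class $\Cscr^1$ as the goal. We show that the threshold is rectifiability, and that the boundary need not be embedded.

A {\em complex curve in} an open set $G\subset X$ will mean a closed complex subvariety of $G$ of pure dimension one, possibly empty. A {\em bordered curve} is a compact set $A\subset X$, together with a compact subset $bA$, such that $A\setminus bA$ is a complex curve in $X\setminus bA$. As in \cite{F22}, $\Oscr(A)$-convexity refers to the algebra $\Ascr(A)$ of continuous functions on $A$ which are holomorphic on $A\setminus bA$. We call a subset of $X$ {\em rectifiable} if it is covered by finitely many Lipschitz images of compact subsets of $\R$. Every subset of a finite union of paths of finite length is rectifiable.

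\begin{theorem}\label{th:main}
Let $A$ be a bordered curve with rectifiable boundary $bA$ in a complex space $X$, and assume that $A$ contains no compact complex subvariety of dimension one. If $K\subset X$ is a compact holomorphically convex set such that $A\cap K$ is $\Oscr(A)$-convex, then $A\cup K$ is a Stein compact.

If in addition $bA\setminus K$ is homeomorphic to a disjoint union of finitely many open intervals and circles, then $A\cup K$ is holomorphically convex.
\end{theorem}

If $A$ is a topological surface with boundary near $bA$, then by invariance of domain a compact one-dimensional subvariety contained in $A$ cannot meet $bA$. Hence Theorem \ref{th:main} contains \cite[Theorem 1.1]{F22} and its $\Cscr^1$ version. Earlier cases are due to Mihalache \cite{Mihalache}, for $K=\varnothing$ in projective space, and to Drinovec Drnov\v sek and Forstneri\v c \cite[Theorem 2.1]{DF}, for $\Cscr^2$ boundaries disjoint from $K$. For subvarieties of higher dimension see Star\v ci\v c \cite{Starcic}, and for unions with totally real submanifolds see Preda \cite{Preda}.

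The second assertion extends \cite[Theorem 2.5]{F22}, where $A$ is nonsingular and $K$ is a strongly pseudoconvex domain meeting $A$ and $bA$ transversely. It was left open in \cite[Section 2]{F22} whether $A\cup K$ is always holomorphically convex. It is not; see Remark \ref{rem:nothc}.

We deduce Theorem \ref{th:main} from a necessary and sufficient condition. In it, the curve may have infinitely many components, and its boundary may have infinite length near $K$.

\begin{theorem}\label{th:criterion}
Let $K\subset L$ be compact sets in a complex space $X$, with $K$ holomorphically convex. Assume that $\varGamma$ is a relatively closed subset of $L\setminus K$ whose compact subsets are rectifiable, and that $V=L\setminus(K\cup\varGamma)$ is a complex curve in $X\setminus(K\cup\varGamma)$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item No nonempty complex curve in $X\setminus K$ is contained in $L$.
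\item $L$ has a basis of open Stein neighbourhoods $\Omega$ such that $K$ is $\Oscr(\Omega)$-convex.
\end{enumerate}
If they hold, then every compact set $F$ with $K\subset F\subset L$ is a Stein compact.
\end{theorem}

One might hope to go further, by allowing any topologically embedded boundary, or any boundary of finite length, or any Stein compact $K$. All three extensions are false.

\begin{theorem}\label{th:sharp}
The following sets exist in $\C^2$.
\begin{enumerate}[\rm (a)]
\item A closed disc $A=f(\ol\D)$ which is not a Stein compact, where $f:\ol\D\to\C^2$ is continuous and injective, $f$ is a holomorphic immersion on the unit disc $\D$, and the Jordan curve $bA=f(b\D)$ has a parametrization which is H\"older continuous with every exponent $\alpha<1$.
\item A bordered curve $A$ which is not a Stein compact, although $bA$ has finite one-dimensional Hausdorff measure.
\item A Stein compact $K$ which meets the disc $A=\ol\D\times\{0\}$ only at its centre, such that $A\cup K$ is not a Stein compact.
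\end{enumerate}
\end{theorem}

Thus Theorem \ref{th:main} holds for Lipschitz boundary curves and fails in every H\"older class below Lipschitz, even when $K=\varnothing$. The boundary in (a) has Hausdorff dimension one. We do not claim that its H\"older parametrization is the conformal one. For earlier examples, in which a rough boundary fills out a set of higher dimension, see \cite[Section 5]{F07}.

We take two ideas from \cite{F22}. One is the use of Stolzenberg's theorem on hulls of curves \cite{Stolzenberg}, which we need in Alexander's form \cite{Alexander71}. The other is the welding of plurisubharmonic functions across two thickened cuts, which goes back to Poletsky \cite{Poletsky}. The proof in \cite{F22} builds $A$ by attaching discs, and it relies on a boundary uniqueness theorem and on extending strongly subharmonic functions from a curve with $\Cscr^2$ boundary. These steps are not available here. Instead, we take a minimal compact subset of $L$ without a suitable Stein neighbourhood, show that it has a local peak point, and weld once at that point. The Stein neighbourhood and the strongly plurisubharmonic function on it are obtained together.

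Section \ref{sec:prelim} contains two lemmas on hulls, and Section \ref{sec:proof} the proofs of Theorems \ref{th:criterion} and \ref{th:main}. The examples are constructed in Sections \ref{sec:examples} and \ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

Complex spaces are reduced and second countable. Smooth, Lipschitz and (strongly) plurisubharmonic objects on them are defined by means of local embeddings into Euclidean spaces. Since we work near a compact set, we may assume that $X$ has bounded embedding dimension. Every Stein open set $\Omega\subset X$ then embeds as a closed subvariety of some $\C^N$, and $\Oscr(\Omega)$-convex hulls become polynomial hulls. We use the following standard facts; see \cite{Narasimhan,FN,Rosay} and the summary in \cite[Section 2]{F22}.
\begin{itemize}
\item A complex space is Stein if and only if it has a smooth strongly plurisubharmonic exhaustion function. Finite intersections of Stein open sets are Stein.
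\item In a Stein space $\Omega$, the $\Oscr(\Omega)$-convex hull of a compact set equals its hull with respect to continuous plurisubharmonic functions.
\item A compact $\Oscr(\Omega)$-convex set $P$ in a Stein space $\Omega$ is the zero set of a smooth plurisubharmonic function $v\ge0$ on $\Omega$ which is strongly plurisubharmonic off $P$. It has a basis of compact $\Oscr(\Omega)$-convex neighbourhoods and a basis of Stein neighbourhoods. It remains convex if we add finitely many points to it, or if we replace $\Omega$ by a smaller Stein neighbourhood.
\end{itemize}

A compact rectifiable subset of $\Omega$ is rectifiable in $\C^N$. By adding straight segments we see that a rectifiable set in $\C^N$ lies in a compact connected set of finite length. The theorem of Stolzenberg and Alexander \cite{Stolzenberg,Alexander71}, as given in \cite[Theorem 3.1.1]{Stout}, therefore applies in the following form.

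\begin{theorem}\label{th:SA}
Let $P\subset\C^N$ be compact and polynomially convex, and let $E\subset\C^N$ be compact and rectifiable. Then $\wh{P\cup E}\setminus(P\cup E)$ is a complex curve in $\C^N\setminus(P\cup E)$.
\end{theorem}

In the rest of this section $K,L,\varGamma,V$ are as in Theorem \ref{th:criterion}. Condition (a) is not assumed.

\begin{lemma}\label{lem:hull}
Let $\Omega\subset X$ be a Stein open set, $P\subset\Omega$ a compact $\Oscr(\Omega)$-convex set, and $F\subset L\cap\Omega$ a compact set with $F\cap K\subset P$. Let $Y$ be the $\Oscr(\Omega)$-convex hull of $P\cup F$.
\begin{enumerate}[\rm (i)]
\item Every point $q\in\Omega\setminus(P\cup F)$ has a neighbourhood $U$ such that $Y\cap U$ is contained in a complex curve in $U$.
\item $P\cup F$ is a Stein compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\Omega$ as a closed subvariety of $\C^N$.

(i) Replace $P$ by a compact $\Oscr(\Omega)$-convex neighbourhood which omits $q$, and then $F$ by $F\setminus\Int P$. This can only enlarge $Y$, and now $F\cap K=\varnothing$. Choose a smooth function $\chi$ with compact support in $\Omega\setminus(K\cup\{q\})$ such that $\chi=1$ on $F$.

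Almost all fibres of a real Lipschitz function on a compact subset of $\R$ are finite. Hence $S=\varGamma\cap\{\chi=t\}$ is finite for almost every $t\in(0,1)$. Since $V$ has only countably many singular points, Sard's theorem lets us choose $t$ such that in addition $V\cap\{\chi=t\}$ is a smooth real curve in the regular part of $V$. The set
\[
E=\bigl(\varGamma\cap\{\chi\ge t\}\bigr)\cup\bigl(L\cap\{\chi=t\}\bigr)
\]
is compact, and $V\cap\{\chi>t\}$ is a bounded complex curve in $\C^N\setminus E$. By the maximum principle, $F\subset\wh E$.

Let $P'$ be a compact $\Oscr(\Omega)$-convex neighbourhood of $P\cup S$ which omits $q$. The set $E\setminus\Int P'$ is the union of a compact subset of $\varGamma$ and a compact subset of a smooth curve, so it is rectifiable. As $Y\subset\wh{P'\cup E}$ and $q\notin P'\cup E$, the claim follows from Theorem \ref{th:SA}.

(ii) Fix $q\in\Omega\setminus(P\cup F)$. By (i) there are a complex hyperplane $H\subset\C^N$ through $q$ and an open ball $B\subset\C^N$ centred at $q$ such that $\ol B\cap(P\cup F)=\varnothing$ and $H\cap bB\cap Y=\varnothing$. Choose a Stein neighbourhood $W\subset\C^N$ of $Y$ which misses $H\cap bB$. Then $W\cap H\cap B$ is a closed hypersurface in $W$, or is empty, so its complement in $W$ is Stein. Intersecting with $\Omega$ gives a Stein neighbourhood of $P\cup F$ which omits $q$. Inside it we choose a relatively compact Stein neighbourhood $\Omega_q$ of $P\cup F$. The compact sets $\ol\Omega_q$ have intersection $P\cup F$, so the finite intersections of the $\Omega_q$ form a neighbourhood basis.
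\end{proof}

Let $z$ be a closed embedding of a neighbourhood of $p\in X$ into a domain in $\C^N$, with $z(p)=0$. For small $r>0$ we call the Stein open set $B=\{|z|<r\}\subset X$ a {\em coordinate ball} centred at $p$. We write $bB=\{|z|=r\}$ and $\ol B=B\cup bB$.

\begin{definition}
A point $p$ of a set $Z\subset X$ is a {\em local peak point} of $Z$ if there is a continuous plurisubharmonic function $u$ near $p$ such that $u(x)<u(p)$ for all $x\in Z\setminus\{p\}$ close to $p$.
\end{definition}

Isolated points are local peak points. Locally closed sets without local peak points are known as local maximum sets; see S\l odkowski \cite{Slodkowski}. Rossi's local maximum principle \cite{Rossi,Rosay} says that $\wh E\setminus E$ has no local peak points for any compact set $E\subset\C^N$.

Suppose that $Z$ is closed in an open set $G$ and has no local peak points. If $B$ is a coordinate ball with $\ol B\subset G$, and $u$ is continuous and plurisubharmonic near $\ol B$, then
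\begin{equation}\label{eq:max}
\sup_{Z\cap B}u\le\sup_{Z\cap bB}u .
\end{equation}
Otherwise, for small $\epsilon>0$ the function $u+\epsilon|z|^2$ would attain its maximum over $Z\cap\ol B$ at a point $x\in B$, and the plurisubharmonic function $u+\epsilon|z|^2-\epsilon|z-z(x)|^2$ would peak at $x$.

\begin{lemma}\label{lem:peak}
Let $G\subset X\setminus K$ be open, and let $Z\subset L\cap G$ be closed in $G$. If $Z$ has no local peak points, then $Z$ is a complex curve in $G$.
\end{lemma}

\begin{proof}
Given $p\in Z$, choose coordinate balls $B,\Omega$ centred at $p$ with $\ol B\subset\Omega\subset G$. By \eqref{eq:max}, $Z\cap B$ lies in the $\Oscr(\Omega)$-convex hull of $Z\cap bB$. Lemma \ref{lem:hull}(i), with $P=\varnothing$, gives a neighbourhood $U\subset B$ of $p$ and a complex curve $C$ in $U$ containing $Z\cap U$.

We claim that $Z\cap C_{\rm reg}$ is open in $C_{\rm reg}$. Near a point of this set, take a holomorphic function $\zeta$ which is a coordinate on $C$. If $Z$ is not a neighbourhood of the point in $C$, then some small closed disc in this coordinate meets $Z$ in a single point, lying on its boundary. If $\zeta_0$ is the centre of the disc, then $|\zeta-\zeta_0|^{-2}$ shows that this is a local peak point of $Z$, a contradiction.

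Thus $Z\cap U$ consists of some irreducible components of $C$ and a subset of the discrete set $C_{\rm sing}$. Since $Z$ has no isolated points, $Z\cap U$ is a union of irreducible components of $C$.
\end{proof}

\section{Proofs of Theorems \ref{th:criterion} and \ref{th:main}}\label{sec:proof}

Let $K\subset L$ be as in Theorem \ref{th:criterion}. We call a compact set $F$ with $K\subset F\subset L$ {\em good} if it has a Stein neighbourhood $\Omega$ such that $K$ is $\Oscr(\Omega)$-convex. By Lemma \ref{lem:hull}(ii) with $P=K$, a good set is a Stein compact, so it has a basis of such neighbourhoods. Our task is to show that $L$ is good under condition (a).

The first lemma is a version of the welding in \cite{Poletsky} and \cite[Lemma 3.2]{F22}. We weld exhaustion functions instead of defining functions, so the two sides need only be Stein compacts.

\begin{lemma}\label{lem:weld}
Let $F$ be compact, with $K\subset F\subset L$. Let $B_0,B_1,\Omega_1$ be concentric coordinate balls of strictly increasing radii, with $\Omega_1\cap K=\varnothing$. Let $\Omega_0$ be a Stein neighbourhood of $F\setminus B_0$ such that $K$ is $\Oscr(\Omega_0)$-convex. Assume that
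\begin{enumerate}[\rm (i)]
\item the $\Oscr(\Omega_0)$-convex hull of $K\cup(F\cap bB_0)$ does not meet $bB_1$, and
\item the $\Oscr(\Omega_1)$-convex hull of $F\cap bB_1$ does not meet $\ol B_0$.
\end{enumerate}
Then $F$ is good.
\end{lemma}

\begin{proof}
For $i=0,1$ choose a compact $\Oscr(\Omega_i)$-convex neighbourhood $P_i$ of the respective hull, such that $P_0\cap bB_1=\varnothing$ and $P_1\cap\ol B_0=\varnothing$. By Lemma \ref{lem:hull}(ii), the sets
\[
E_0=P_0\cup(F\setminus B_0),\qquad E_1=P_1\cup(F\cap\ol B_1)
\]
are Stein compacts. We have $E_0\cap bB_1=F\cap bB_1\subset\Int P_1$ and $E_1\cap bB_0=F\cap bB_0\subset\Int P_0$. Hence there are Stein neighbourhoods $W_i\Subset\Omega_i$ of $E_i$ with
\begin{equation}\label{eq:W}
W_0\cap bB_1\subset\Int P_1,\qquad W_1\cap bB_0\subset\Int P_0.
\end{equation}
The open set
\[
W=(W_0\cup B_0)\cap\bigl(W_1\cup(X\setminus\ol B_1)\bigr)
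\]
contains $F$, and $W\cap bB_i\subset\Int P_i$ for $i=0,1$. We show that $W$ is Stein and that $K$ is $\Oscr(W)$-convex.

Let $\tau_i\ge0$ be a smooth plurisubharmonic exhaustion function on $W_i$ which vanishes on $P_i$. Define $\wt\tau_0=\tau_0$ on $W\setminus B_0$ and $\wt\tau_1=\tau_1$ on $W\cap\ol B_1$, and extend both functions by zero to $W$. Since $\wt\tau_i$ vanishes near $W\cap bB_i$, the function $\tau=\wt\tau_0+\wt\tau_1$ is smooth and plurisubharmonic on $W$. The sublevel set $\{\tau\le c\}$ lies in the compact set
\[
\bigl(\{\tau_0\le c\}\cup\ol B_0\bigr)\cap\bigl(\{\tau_1\le c\}\cup(X\setminus B_1)\bigr).
\]
This compact set is contained in $W$. Only its points on the two spheres need checking. Those on $bB_0$ belong to $W_1$, hence to $P_0\subset W_0$ by \eqref{eq:W}; those on $bB_1$ belong to $W_0$, hence to $P_1\subset W_1$. Thus $\tau$ is an exhaustion function on $W$.

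Next, let $v\ge0$ be a smooth plurisubharmonic function on $\Omega_1$ with zero set $P_1$ which is strongly plurisubharmonic off $P_1$. As before, its restriction to $W\cap\ol B_1$ extends by zero to a smooth plurisubharmonic function $\wt v$ on $W$. Choose a smooth function $\chi:X\to[0,1]$ which vanishes near $\ol B_0$ and such that $N=\supp(1-\chi)$ is a compact subset of $B_1\setminus P_1$. Given a smooth plurisubharmonic function $\sigma\ge0$ on $\Omega_0$, set
\[
\sigma^*=\chi\sigma+c\,\wt v\quad\text{on }W.
\]
The function $\chi\sigma$, taken to be zero near $\ol B_0$, is smooth near the compact set $\ol W\subset\ol W_0\cup\ol B_0$. For large $c>0$, the function $\sigma^*$ is therefore strongly plurisubharmonic at all points of $W\cap N$, and it is positive there. On $W\setminus N$ it equals $\sigma+c\,\wt v$.

If we take $\sigma$ strongly plurisubharmonic, then $\tau+\sigma^*$ is a strongly plurisubharmonic exhaustion function, so $W$ is Stein. If we take $\sigma$ with zero set $K$, then $\sigma^*\ge0$ is plurisubharmonic on $W$ with zero set $K$, so $K$ is $\Oscr(W)$-convex.
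\end{proof}

The second lemma shows that the hypotheses of the first can be met at a local peak point.

\begin{lemma}\label{lem:step}
Assume condition {\rm (a)} of Theorem \ref{th:criterion}. Let $F$ be compact, with $K\subset F\subset L$, and let $p$ be a local peak point of $F\setminus K$. If $F\setminus B$ is good for every small coordinate ball $B$ centred at $p$, then $F$ is good.
\end{lemma}

\begin{proof}
Choose a coordinate ball $\Omega_1$ centred at $p$ and disjoint from $K$, and a continuous plurisubharmonic function on $\Omega_1$ whose restriction to $F\cap\Omega_1$ has a strict maximum at $p$. Let $B_1$ be a smaller concentric ball. Then $p$ is not in the $\Oscr(\Omega_1)$-convex hull of $F\cap bB_1$. Hence condition (ii) of Lemma \ref{lem:weld} holds for all sufficiently small $B_0$.

Let $B^j\Subset B_1$ be concentric balls shrinking to $p$, and fix a distance function on $X$. Since $F\setminus B^j$ is good, it has a Stein neighbourhood $\Omega^j$, lying within distance $1/j$ of $F$, such that $K$ is $\Oscr(\Omega^j)$-convex. Let $Y_j$ be the $\Oscr(\Omega^j)$-convex hull of $K\cup(F\cap bB^j)$, and put
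\[
Y=\bigcap_{m\ge1}\ol{\bigcup_{j\ge m}Y_j}\subset F,\qquad Z=Y\setminus(K\cup\{p\}).
\]

Suppose that $Z$ has a local peak point $q$. Then there are a coordinate ball $B$ centred at $q$ with $\ol B\cap(K\cup\{p\})=\varnothing$, and a continuous plurisubharmonic function $u$ near $\ol B$, such that $u(q)>0$ and $u<0$ on $Y\cap bB$. For all large $j$ we have $u<0$ on $Y_j\cap bB$, and $\ol B$ is disjoint from $K\cup bB^j$. Rossi's principle and \eqref{eq:max} give $u<0$ on $Y_j\cap B$ for these $j$. Hence $u(q)\le0$, a contradiction.

By Lemma \ref{lem:peak}, $Z$ is a complex curve in $X\setminus(K\cup\{p\})$. By the Remmert--Stein theorem its closure in $X\setminus K$ is a complex curve in $X\setminus K$. Condition (a) now gives $Z=\varnothing$, that is, $Y\subset K\cup\{p\}$. Therefore $Y_j\cap bB_1=\varnothing$ for large $j$, and Lemma \ref{lem:weld} applies with $B_0=B^j$ and $\Omega_0=\Omega^j$.
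\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Let $\Omega$ be a Stein neighbourhood of $L$. By the maximum principle, a complex curve in $X\setminus K$ which is contained in $L$ lies in the $\Oscr(\Omega)$-convex hull of $K$. Thus (b) implies (a).

Assume (a), and suppose that $L$ is not good. Consider the compact sets between $K$ and $L$ which are not good. The intersection of a chain of such sets is not good either, since each of its neighbourhoods contains a member of the chain. By Zorn's lemma there is a minimal such set $F$. As $K$ is good, $F\setminus K$ is nonempty. By (a) it is not a complex curve in $X\setminus K$, so it has a local peak point $p$ by Lemma \ref{lem:peak}. By minimality, $F\setminus B$ is good for every small coordinate ball $B$ centred at $p$. Lemma \ref{lem:step} shows that $F$ is good, a contradiction.

Hence $L$ is good, and so is every compact set between $K$ and $L$. This gives (b) and the last assertion.
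\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We apply Theorem \ref{th:criterion} with $L=A\cup K$ and $\varGamma=bA\setminus K$. Suppose that $C\subset L$ is a nonempty complex curve in $X\setminus K$. We may assume that it is irreducible. It is not compact, so $\ol C\setminus C$ is a nonempty subset of $A\cap K$. Since $A\cap K$ is $\Oscr(A)$-convex, there is $h\in\Ascr(A)$ with $\max_{\ol C}|h|>\max_{A\cap K}|h|$. On $C_{\rm reg}$ the function $h$ is continuous, and it is holomorphic off a closed set of locally finite length. By Painlev\'e's removability theorem for continuous functions it is holomorphic on $C_{\rm reg}$, and hence on the normalization of $C$. As $|h|$ attains its maximum on $C$, it is constant on $\ol C$, a contradiction. Thus condition (a) holds and $L$ is a Stein compact.

For the second assertion we use the argument principle, as in \cite{Stolzenberg}. Let $\Omega$ be a Stein neighbourhood of $L$ such that $K$ is $\Oscr(\Omega)$-convex, and embed it in $\C^N$. Put $M=K\cup bA$. Then $\wh L=\wh M$ by the maximum principle, and $C=\wh M\setminus M$ is a complex curve in $\Omega\setminus M$ by Theorem \ref{th:SA}. We claim that $C$ has finitely many irreducible components.

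Let $\varGamma_1,\dots,\varGamma_r$ be the components of $bA\setminus K$. Choose continuous functions $g_i:M\to\C^*$ such that $g_i$ winds once along $\varGamma_i$ and equals $1$ off a compact subset of $\varGamma_i$. Every continuous function $h:M\to\C^*$ with a continuous logarithm on $K$ has the form
\[
h=e^\psi g_1^{n_1}\cdots g_r^{n_r},\qquad \psi\in\Cscr(M),\quad n_i\in\Z.
\]
Indeed, after division by an exponential we have $h=1$ on $K$. Then $h$ tends to $1$ at both ends of each interval $\varGamma_i$, and we take for $n_i$ its winding number along $\varGamma_i$. Extend the $g_i$ continuously and without zeros to an open neighbourhood $U$ of $M$. Then every such $h$ has a continuous extension $\wt h:U\to\C^*$.

Suppose that an irreducible component $C'$ of $C$ lies in $U$. There is a polynomial $h$, nonconstant on $C'$, which has a zero on $C'$ and satisfies $|h-1|<1$ on $K$. Since $h(bA)$ has zero area, after adding a small constant we may also assume that $h$ has no zeros on $bA$. Let $\wt h:U\to\C^*$ extend $h|_M$. Then $|h/\wt h-1|<1$ outside a compact subset of $C'$. Along the boundary of a large smoothly bounded compact domain in the normalization of $C'$, the total winding number of $h$ therefore equals that of $\wt h$, which is zero. This contradicts the argument principle. Hence every irreducible component of $C$ meets the compact subset $\wh M\setminus U$ of $C$, which proves the claim.

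In each irreducible component of $C$ not contained in $L$, choose a point outside $L$. Let $\Omega'\subset\Omega$ be a Stein neighbourhood of $L$ which omits these finitely many points. The $\Oscr(\Omega')$-convex hull of $L$ is compact and contained in $\wh L$. By Theorem \ref{th:SA} applied in $\Omega'$, it is the union of $M$ and some irreducible components of $C$. These components lie in $\Omega'$, hence in $L$. Thus $L$ is $\Oscr(\Omega')$-convex.
\end{proof}

\begin{remark}\label{rem:nothc}
The second assertion of Theorem \ref{th:main} fails without a finiteness assumption, even for real analytic boundaries. In $X=\C$ let $A=\ol\D$, let $N=\{0,1,\frac12,\frac13,\dots\}$, and let $K$ be the arc $\{(1+\dist(t,N))e^{it}:0\le t\le1\}$. Both $K$ and $A\cap K$ are polynomially convex. The complement of $A\cup K$ has a sequence of bounded components shrinking to the point $1$. Every neighbourhood of $A\cup K$ contains one of them, so $A\cup K$ is not holomorphically convex.
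\end{remark}

\section{Proof of Theorem \ref{th:sharp}, parts (b) and (c)}\label{sec:examples}

All three examples work in the same way. We attach to the compact set a system of auxiliary sets whose sizes tend to zero, so that any neighbourhood contains the small ones. If the neighbourhood is Stein, then the smaller sets force it to contain the larger ones.

The tool is the continuity principle. Let $D\subset\C$ be compact, and let $t$ range over a compact connected set. We consider two kinds of families $C_t\subset\C^2$. In the first, $C_t=\phi_t(D)$ and $bC_t=\phi_t(bD)$, where the maps $\phi_t$ are jointly continuous and holomorphic in the interior of $D$. In the second,
\[
C_t=\{(z,w):z\in D,\ w^n=z^n+t\phi(z)\},
\]
where $\phi$ is holomorphic near $D$, and $bC_t$ is the part of $C_t$ over $bD$. {\em If a Stein open set $\Omega\subset\C^2$ contains every $bC_t$ and one $C_t$, then it contains every $C_t$.} Indeed, the condition $C_t\subset\Omega$ is open in $t$, and it is closed by the maximum principle for a plurisubharmonic exhaustion function.

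We also use the following estimate, valid for $n\ge2$ and $|x|\le1/2$:
\begin{equation}\label{eq:root}
w^n=z^n(1+x)\quad\Longrightarrow\quad |w-\omega z|\le|xz|\ \text{ for some $\omega$ with $\omega^n=1$}.
\end{equation}
It holds because $|(1+x)^{1/n}-1|\le|x|$. We begin with the simplest example.

\begin{proof}[Proof of Theorem \ref{th:sharp}(c)]
For $j\ge1$ put $\zeta_j=2^{j+1}z-2$, so that $\zeta_{j+1}=2(\zeta_j+1)$. Let $\sigma_j\subset\D$ be the circle $|\zeta_j|=1$, and set
\[
h_j(z)=10^{-j}(\zeta_j+1.1),\qquad K_j=\{z\in\sigma_j,\ |w|=|h_j(z)|\},\qquad K=\{0\}\cup\bigcup_{j\ge1}K_j.
\]
The set $K$ is compact and meets $A=\ol\D\times\{0\}$ only at the origin.

Products of planar compact sets are Stein compacts. This applies to $K_j$, in the coordinates $(z,w/h_j(z))$, and to
\[
\Pi_j=\Bigl(\{0\}\cup\bigcup_{i\ge j}\sigma_i\Bigr)\times\{|w|\le2.1\cdot10^{-j}\},
\]
which contains $K_i$ for $i\ge j$. The circle $\sigma_j$ misses $\sigma_i$ for $i\ge j+2$. On $\sigma_j\cap\sigma_{j+1}$ we have $|\zeta_j+1|=1/2$, so $|h_j|\ge0.4\cdot10^{-j}$. Hence $K_j\cap\Pi_{j+1}=\varnothing$. It follows that $K_1\cup\dots\cup K_j\cup\Pi_{j+1}$ is a disjoint union of Stein compacts. These unions decrease to $K$, so $K$ is a Stein compact.

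Let $\Omega$ be a Stein neighbourhood of $A\cup K$. It contains $\Lambda_j=\{|\zeta_j|\le1,\ |w|\le|h_j(z)|\}$ for all large $j$. Suppose that $\Lambda_{j+1}\subset\Omega$. The vertical discs $\{z\}\times\{|w|\le|h_j(z)|\}$, $z\in\sigma_j$, have their boundaries in $K_j$. The one over $\zeta_j=-1$ lies in $\Lambda_{j+1}$, since there $\zeta_{j+1}=0$ and $|h_j|=10^{-j-1}<|h_{j+1}|$. Hence all these discs lie in $\Omega$. Their union contains the boundaries of the discs $\{|\zeta_j|\le1,\ w=th_j(z)\}$, $|t|\le1$, and the disc with $t=0$ lies in $A$. Therefore $\Lambda_j\subset\Omega$. By downward induction, $\Omega$ contains $\Lambda_1$, which is not a subset of $A\cup K$.
\end{proof}

The next construction is in the spirit of Alexander's example \cite{Alexander86} of a disconnected set of finite length for which Theorem \ref{th:SA} fails. There, too, small closed curves accumulate on a circle.

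\begin{proof}[Proof of Theorem \ref{th:sharp}(b)]
Let $n$ be a large integer and $a=10^{-4}$. Put
\[
C=\{|z|\le1,\ w^n=z^n\},\qquad bC=C\cap\{|z|=1\},\qquad \Lambda=\{|z|\le\tfrac12,\ |w|\le\tfrac12\}.
\]
For $m\ge10$ let $r_m=n^{-2}4^{-m}$ and $Z_m=\{c\in\C:c^{2^m}=a\}$. Note that $0.99<|c|<1$ on $Z_m$. Let $\Scal$ be the family of similarities
\[
x\mapsto(c,\omega c)+4r_mx,\qquad m\ge10,\quad c\in Z_m,\quad \omega^n=1.
\]
The sum of their ratios is $4n^{-1}\sum_{m\ge10}2^{-m}<1/2$.

We claim that, if $n$ is large enough, {\em a Stein open set $\Omega$ which contains $C$ and $S(\Lambda)$ for all $S\in\Scal$ also contains $\Lambda$.} Set
\[
\phi_m(z)=\frac{a}{a-z^{2^m}},\qquad \Phi_k=\prod_{m=10}^k\phi_m .
\]
We have $|\phi_j(z)|\le1/64$ whenever $|z|^{2^j}\ge\sqrt{a/2}$. In particular, $\Phi_k\to0$ uniformly on $b\D$. Also, $|\Phi_k|\ge1/2$ on $\{|z|\le1/2\}$.

Let $|z-c|=r_m$ with $c\in Z_m$ and $m\le k$. Expanding $(z/c)^{2^m}$ gives
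\[
2^{m-1}r_m\le|z^{2^m}/a-1|\le1/2.
\]
Hence $|\phi_m(z)|\le2^{m+1}n^2$, and $|\phi_j(z)|\le1/64$ for $j<m$. For $j>m$ we have $|z|^{2^j}/a\le2(2a)^{j-m}$, so the product of these factors has modulus at most $2$. Altogether $|\Phi_k(z)|\le c_0n^232^{-m}\le c_0n^4r_m$ with an absolute constant $c_0$. Fix $n$ so large that $4c_0n^4\le1.8^n$. Since $|z|\ge0.9$, we obtain
\begin{equation}\label{eq:small}
|t\,\Phi_k(z)z^{-n}|\le r_m\qquad\text{for }|t|\le2^{2-n}.
\end{equation}

Let $D_k$ be $\ol\D$ with the open discs $\{|z-c|<r_m\}$, $c\in Z_m$, $10\le m\le k$, removed. Consider the curves
\[
C_t=\{z\in D_k,\ w^n=z^n+t\Phi_k(z)\},\qquad |t|\le2^{2-n}.
\]
We have $C_0\subset C$. By \eqref{eq:root} and \eqref{eq:small}, the points of $C_t$ over the small circles lie in the sets $S(\Lambda)$. For large $k$, the points over $b\D$ are so close to $bC$ that they lie in $\Omega$. Thus $\Omega$ contains all $C_t$. These curves cover $\Lambda$, since $|w^n-z^n|\le2^{2-n}|\Phi_k(z)|$ there. This proves the claim.

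For a finite word $\nu=(S_1,\dots,S_l)$ in the alphabet $\Scal$, with $l\ge0$, put $S_\nu=S_1\circ\dots\circ S_l$. Every $S\in\Scal$ maps the closed ball $B$ of radius $2$ about the origin into itself. An infinite word therefore determines a point, the intersection of the balls $S_\nu(B)$ over its initial segments $\nu$. Let $E$ be the set of these points, and define
\[
A=E\cup\bigcup_\nu S_\nu(C),\qquad bA=E\cup\bigcup_\nu S_\nu(bC).
\]
The ratios of the $S_\nu$ with $\nu$ of length $l$ have sum at most $2^{-l}$. Hence $E$ has zero length and $bA$ has finite length.

Suppose that $x_j\in S_{\nu_j}(B)$, where the words $\nu_j$ are distinct, and that $x_j\to x$. The tree of initial segments of the $\nu_j$ either has an infinite branch, and then $x\in E$, or has a vertex $\nu$ with infinitely many successors, and then $x\in S_\nu(bC)$. In both cases $x\in bA$. It follows that $A$ and $bA$ are compact, and that near each point of $A\setminus bA$ the set $A$ is a finite union of complex lines. So $A$ is a bordered curve.

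Let $\Omega$ be a Stein neighbourhood of $A$. Each $S_\nu(\Lambda)$ meets $A$, and their diameters are summable, so all but finitely many of them lie in $\Omega$. If some did not, the claim applied to $S_\nu^{-1}(\Omega)$ for a longest such word $\nu$ would give a contradiction. Hence $\Lambda\subset\Omega$. Since $A$ has no interior points, it is not a Stein compact.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}, part (a)}\label{sec:disc}

We first construct pairwise disjoint flat rectangles which accumulate on a Cantor set, and then join them by thin bands into one disc. The scheme of repeatedly replacing a set by small sets whose hull contains it is familiar from the Cantor sets with large polynomial hulls of Vitushkin \cite{Vitushkin} and J\"oricke \cite{Joricke}; the latter have Hausdorff dimension one. Here we must also keep disjoint the curves from which the continuity principle starts.

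\subsection{One step of the construction}

A {\em flat rectangle} is the image of a closed rectangle in $\C$ under an injective complex affine map $\C\to\C^2$. Write $\|z\|=\max\{|\Re z|,|\Im z|\}$, and put
\[
\Lambda=\{|z|\le0.8,\ |w|\le0.8\},\qquad
T=\bigl\{\|z\|\le1.2,\ \bigl||w|-|z|\bigr|\le0.01\bigr\}.
\]

\begin{lemma}\label{lem:rule}
Let $l$ be a sufficiently large integer, $n=l^2$ and $s=2^{-l}$. There are a family $\Scal$ of at most $10n/s$ complex affine automorphisms of $\C^2$ with Lipschitz constants at most $3s$, a family $\Dcal$ of $2n$ flat rectangles, and a number $\eta>0$, with the following properties.
\begin{enumerate}[\rm (i)]
\item The sets $S(T)$, $S\in\Scal$, and the rectangles $\Delta\in\Dcal$ are pairwise disjoint subsets of $T$.
\item Let $\Omega$ be a Stein open set containing $S(\Lambda)$ for all $S\in\Scal$. Suppose that for each $\Delta\in\Dcal$ there is a continuous map $\phi:\Delta\to\Omega$, holomorphic in the interior of $\Delta$, with $|\phi(x)-x|<\eta$ on $\Delta$. Then $\Lambda\subset\Omega$.
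\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\{\|z\|\le1\}$ and $G=bQ\cup[-1,1]$. The set $\{z\in Q:\dist(z,G)\ge0.02s\}$ consists of two rectangles. Let $\Dcal$ consist of the graphs of $w=\omega z$ over each of them, where $\omega^n=1$.

Number the four classes of $\Z[i]$ modulo $2\Z[i]$ by $j=0,1,2,3$. For $c\in s\Z[i]$ put $\kappa_c=100^{-j}n^{-2}$, where $j$ is the class of $c/s$. With $\lambda=3s/4$, let $\Scal$ consist of the maps
\[
S_0(z,w)=(\lambda z,3\lambda w),\qquad
S_{c,\omega}(z,w)=\bigl(c+\lambda z,\ \omega(c+\lambda z)+\kappa_c\lambda w\bigr),
\]
where $c\in G\cap s\Z[i]$, $c\ne0$, and $\omega^n=1$. The bounds on their number and their Lipschitz constants are clear.

(i) The points of $S_0(T)$ and of $S_{c,\omega}(T)$ satisfy, respectively,
\begin{align}
\|z\|&\le0.9s, & \bigl||w|-3|z|\bigr|&\le0.03s,\label{eq:T0}\\
\|z-c\|&\le0.9s, & \bigl|\kappa_c^{-1}|w-\omega z|-|z-c|\bigr|&\le0.01s.\label{eq:Tc}
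\end{align}
For large $l$ these sets lie in $T$, and so do the rectangles. From \eqref{eq:Tc} and $c\neq0$ we get
\[
|z|\ge0.1s,\qquad |w-\omega z|\le1.3\kappa_cs,\qquad |w/z-\omega|\le13n^{-2}.
\]
Distinct $n$-th roots of unity are at least $4/n$ apart, and $z\ne0$ on the rectangles. Hence sets and rectangles belonging to different $\omega$ are disjoint. On $S_{c,\omega}(T)$ we have $3|z|-|w|\ge|z|\ge0.1s$, so this set misses $S_0(T)$.

A point of $S_0(T)$ with $|w|=|z|$ has $|z|\le0.015s$, and a point of $S_{c,\omega}(T)$ with $w=\omega z$ has $|z-c|\le0.01s$. Since $0$ and $c$ belong to $G$, neither point lies in a rectangle of $\Dcal$.

Finally, suppose that $S_{c,\omega}(T)$ and $S_{c',\omega}(T)$ have a common point, with $c\ne c'$. Then $|z-c|\ge0.1s$ and $|z-c'|\ge0.1s$. By \eqref{eq:Tc}, both $\kappa_c^{-1}|w-\omega z|$ and $\kappa_{c'}^{-1}|w-\omega z|$ lie in $[0.09s,1.3s]$. This forces $\kappa_c=\kappa_{c'}$, so $\|c-c'\|\ge2s$, which contradicts the first inequality in \eqref{eq:Tc}.

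(ii) We have
\[
S_0(\Lambda)=\{|z|\le0.6s,\ |w|\le1.8s\},\qquad
S_{c,\omega}(\Lambda)=\{|z-c|\le0.6s,\ |w-\omega z|\le0.6\kappa_cs\}.
\]
Every point of $G$ is within $s/2$ of $G\cap s\Z[i]$. With $\beta=10^{-7}n^{-2}s$, the set $\Omega$ therefore contains
\[
N=\bigcup_{\omega^n=1}\{\dist(z,G)\le0.1s,\ |w-\omega z|\le\beta\}.
\]
Take $\eta=\beta/2$. The $\eta$-neighbourhood of the boundary of each $\Delta\in\Dcal$ lies in $N$. The continuity principle, applied to the linear homotopy from $\phi$ to the inclusion, gives $\Delta\subset\Omega$. Hence $\Omega$ contains the member $C_0$ of the family
\[
C_t=\{z\in Q,\ w^n=z^n+t\},\qquad |t|\le2\cdot0.8^n.
\]
For large $l$ we have $2\cdot0.8^{l^2}\le10^{-7}l^{-4}2^{-l}=\beta$. Since $|z|\ge1$ on $bQ$, \eqref{eq:root} shows that $bC_t\subset N$. Thus $\Omega$ contains all the curves $C_t$, and these cover $\Lambda$.
\end{proof}

\subsection{A tree of rectangles}

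Fix a large $l_0$. For $k\ge1$ let $\Scal_k,\Dcal_k,\eta_k$ be given by Lemma \ref{lem:rule} with $l=l_0+k$. Let $\Mcal_k$ be the set of compositions $S_1\circ\dots\circ S_k$ with $S_j\in\Scal_j$, and let $\Mcal_0=\{{\rm id}\}$. The {\em pieces of level $k\ge1$} are the flat rectangles $M(\Delta)$ with $M\in\Mcal_{k-1}$ and $\Delta\in\Dcal_k$. We add one flat rectangle outside $T$ as the piece of level $0$.

Choose one member $\Delta_k^*$ of each $\Dcal_k$. The {\em parent} of a piece of level $1$ is the piece of level $0$. For $k\ge2$, the parent of $M\circ S(\Delta)$, where $M\in\Mcal_{k-2}$, $S\in\Scal_{k-1}$ and $\Delta\in\Dcal_k$, is $M(\Delta_{k-1}^*)$. This piece, its parent and all its descendants lie in $M(T)$.

Let $m_k$ be the number of pieces of level $k$. Multiplying the bounds in Lemma \ref{lem:rule}, we find a decreasing sequence $d_k$ such that any piece of level $k$, its parent and its descendants lie in a set of diameter at most $d_k$, and
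\begin{equation}\label{eq:count}
d_k=2^{-k^2/2+O(k)},\qquad m_k\le2^{k^2/2+O(k\log k)}.
\end{equation}

By Lemma \ref{lem:rule}(i), the pieces are pairwise disjoint, and they are disjoint from the Cantor set
\[
E=\bigcap_{k\ge0}\ \bigcup_{M\in\Mcal_k}M(T).
\]
They accumulate only on $E$. The infinite branches of the tree of pieces correspond bijectively to the points of $E$, each branch converging to its point. The union $L_0$ of $E$ and all pieces is compact, and it has zero three-dimensional Hausdorff measure by \eqref{eq:count}.

We now draw the same tree in the plane. To each piece $\Delta$ of level $k$ assign a nondegenerate closed interval $H_\Delta\subset(0,1)$ of length at most $2^{-k-2}$, such that the intervals of the children of $\Delta$ are pairwise disjoint and lie in the interior of $H_\Delta$. Let $R_\Delta$ be the rectangle similar to $\Delta$ whose lower side is $H_\Delta+i2^{-k}$ and whose height does not exceed its width. For $k\ge1$, let $I_\Delta$ be the vertical segment from the midpoint of the upper side of $R_\Delta$ to the lower side of the rectangle of its parent.

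Let $\Sigma$ be the union of all $R_\Delta$ and $I_\Delta$. Then $\ol\Sigma=\Sigma\cup E'$, where $E'\subset(0,1)$ is a Cantor set whose points also correspond to the infinite branches. The rectangle
\[
Q_k=\{0\le\Re\zeta\le1,\ \tfrac34\,2^{-k}\le\Im\zeta\le2\},\qquad k\ge0,
\]
contains the $R_\Delta$ of levels at most $k$ and misses the others. Its boundary meets $\Sigma$ only at one interior point of each segment of level $k+1$. Put $Q_{-1}=\varnothing$.

Define a map $g:\ol\Sigma\to\C^2$ as follows. On $E'$ it is the bijection onto $E$ given by the branches. On $R_\Delta$ it is a complex affine map onto $\Delta$. On a segment $I_\Delta$ of level $k$ it is a smooth embedded arc of length less than $2d_k$ which agrees near each endpoint with the affine map of the adjacent rectangle. We choose these arcs one at a time, so that their interiors avoid $L_0$ and the arcs chosen earlier. Near the endpoints this holds automatically, because each piece is open in $L_0$. Elsewhere it holds after a generic small perturbation, because the set to be avoided in $\R^4$ has zero three-dimensional measure. The map $g$ is injective, and it is continuous since $d_k\to0$. Its derivative $g'=dg/d\zeta$, taken along $\Sigma$, is continuous and nowhere zero on $\Sigma$.

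\subsection{Holomorphic approximation}

Let $\Pi=\{0<\Re\zeta<1,\ 0<\Im\zeta<2\}$. We claim that for any numbers $\epsilon_k>0$ there is a holomorphic map $f:\Pi\to\C^2$ with
\begin{equation}\label{eq:approx}
|f-g|+|f'-g'|<\epsilon_k\quad\text{on }\Sigma\setminus Q_{k-1},\qquad k\ge0.
\end{equation}

This follows from the usual Carleman induction. Starting from $g_{-1}=g$, we construct maps $g_k$ on $Q_k\cup\Sigma$, with continuous derivative, which are polynomial on $Q_k$ and equal to $g$ on $\Sigma\setminus Q_{k+1}$. The compact set $Q_{k-1}\cup(\Sigma\cap Q_k)$ has connected complement, and any two of its points are joined in it by a path of bounded length. Applying Mergelyan's theorem to $g_{k-1}'$ and integrating, we approximate $g_{k-1}$ on this set, together with its derivative, by a polynomial map. Let $g_k$ be this map on $Q_k$. On $\Sigma\setminus Q_k$ let $g_k$ be $g$ plus a $\Cscr^1$-small correction, supported on the segments of level $k+1$, which matches the values and derivatives at $\Sigma\cap bQ_k$.

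In this way $|g_k-g_{k-1}|+|g_k'-g_{k-1}'|<\delta_k$ on $Q_{k-1}\cup\Sigma$, for any prescribed $\delta_k>0$. If $\sum\delta_k<\infty$, the $g_k$ converge locally uniformly on $\Pi$ to a holomorphic map $f$. The left side of \eqref{eq:approx} is at most $\sum_{j\ge\max\{k-1,0\}}\delta_j$ on $\Sigma\setminus Q_{k-1}$, which proves the claim.

Extend $f$ to $E'$ by $f=g$. If the $\epsilon_k$ decrease to zero and are small enough, then $f$ is continuous on $\ol\Sigma$ and has the following properties.
\begin{enumerate}[\rm (1)]
\item For $\Delta$ of level $k$, the curves $f(bR_\Delta)$ and $f(I_\Delta)$ have length less than $5d_k$.
\item For $M\in\Mcal_{k-1}$ and $\Delta\in\Dcal_k$, the map $M^{-1}\circ f\circ g^{-1}\circ M$ differs from the identity on $\Delta$ by less than $\eta_k$.
\item $f$ is injective on $\ol\Sigma$, and $f'\ne0$ on $\Sigma$.
\end{enumerate}
Only the injectivity needs an argument. It holds on $E'$, so consider distinct points $x\in\Sigma\cap Q_k\setminus Q_{k-1}$ and $y\in\ol\Sigma\setminus Q_{k-1}$. The closure of $\Sigma\cap Q_{k+1}\setminus Q_{k-1}$ is a finite union of rectangles and segments. On it $g$ is bi-Lipschitz, and the Lipschitz constant of $f-g$ tends to zero with $\epsilon_k$. This settles the case $y\in Q_{k+1}$. For $y\notin Q_{k+1}$ it suffices that $2\epsilon_k$ be less than the positive distance between $g(\Sigma\cap Q_k)$ and $g(\ol\Sigma\setminus Q_{k+1})$.

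\subsection{The disc and its boundary}

We widen the segments, one at a time, to bands $J_\Delta=I_\Delta+[-\delta_\Delta,\delta_\Delta]$ lying over the interior of $H_\Delta$. At each step $f$ is continuous and injective on the compact set obtained so far, and it is locally injective near $I_\Delta$. By compactness it remains injective after $J_\Delta$ is added, if $\delta_\Delta>0$ is small. We also arrange that $f'\ne0$ on $J_\Delta$ and that $f(bJ_\Delta)$ has length less than $11d_k$, where $k$ is the level of $\Delta$. By the maximum principle the diameters of the sets $f(J_\Delta)$ then tend to zero. Hence $f$ is continuous and injective on the compact set
\[
D=\ol\Sigma\cup\bigcup_\Delta J_\Delta,
\]
and it is a holomorphic immersion on the interior of $D$. Set $A=f(D)$.

Let $D_k$ be the polygon formed by the $R_\Delta$ and $J_\Delta$ of levels at most $k$. We define piecewise linear parametrizations $\gamma_k:[0,1]\to bD_k$, with $\gamma_0$ starting at an upper corner of $D_0$. For $\Delta$ of level $k\ge1$, let $\theta_\Delta$ be the interval which $\gamma_{k-1}$ maps onto the upper side of $J_\Delta$. On $\theta_\Delta$ let $\gamma_k$ run through the rest of $b(J_\Delta\cup R_\Delta)$, spending at most half of $\theta_\Delta$ on the lower side of $R_\Delta$. Outside these intervals put $\gamma_k=\gamma_{k-1}$.

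Since $|\gamma_k-\gamma_{k-1}|=O(2^{-k})$, the $\gamma_k$ converge uniformly to a closed curve $\gamma$. Nested intervals $\theta_\Delta$ shrink to points, so $\gamma$ maps the parameters lying in infinitely many of them bijectively onto $E'$. At every other parameter the sequence $\gamma_k$ is eventually constant, with value in $\Pi$. Thus $\gamma$ is a Jordan curve. Its winding number is $\pm1$ about the interior points of each $D_k$ and $0$ about the points outside $D$. Hence $D$ is the closed Jordan domain bounded by $\gamma$. Composing $f$ with a Riemann map, which extends to a homeomorphism $\ol\D\to D$ by Carath\'eodory's theorem, presents $A$ as an embedded disc of the required kind.

To find the H\"older parametrization, write
\[
f\circ\gamma=\sum_{k\ge0}\Psi_k,\qquad \Psi_0=f\circ\gamma_0,\qquad \Psi_k=f\circ\gamma_k-f\circ\gamma_{k-1}.
\]
For $k\ge1$ the continuous map $\Psi_k$ vanishes outside the $m_k$ intervals $\theta_\Delta$ of level $k$, and its variation on each of them is at most $16d_k$. So for every $k\ge0$ the oscillation of $\Psi_k$ is at most $32d_k$, and its variation $v_k(t)$ on $[0,t]$ is a continuous function bounded by $16m_kd_k$. The function
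\[
\psi(t)=t+\sum_{k\ge0}\frac{v_k(t)}{2^km_kd_k}
\]
is continuous and strictly increasing. In the parameter $x=\psi(t)$, the map $\Psi_k$ is Lipschitz with constant $2^km_kd_k$. For $0<\alpha<1$ it follows that
\[
\bigl|f\gamma\psi^{-1}(x)-f\gamma\psi^{-1}(y)\bigr|
\le\sum_{k\ge0}d_k\min\{32,\ 2^km_k|x-y|\}
\le32\,|x-y|^\alpha\sum_{k\ge0}d_k(2^km_k)^\alpha .
\]
By \eqref{eq:count} the terms of the last series are at most $2^{-(1-\alpha)k^2/2+O(k\log k)}$. Thus $f\circ\gamma\circ\psi^{-1}$ parametrizes $bA$ and is H\"older continuous with every exponent $\alpha<1$.

\subsection{Stein neighbourhoods of the disc}

Let $\Omega\subset\C^2$ be a Stein open set containing $A$. For $M\in\Mcal_k$ the set $M(\Lambda)$ meets $M(T)$, which meets $E\subset A$, and the diameters of these sets tend to zero as $k\to\infty$. Hence, for some $k$, we have $M(\Lambda)\subset\Omega$ for all $M\in\Mcal_k$.

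Suppose that this holds for an index $k\ge1$, and let $M\in\Mcal_{k-1}$. The Stein open set $M^{-1}(\Omega)$ contains $S(\Lambda)$ for all $S\in\Scal_k$. By property (2) it also satisfies the other hypothesis of Lemma \ref{lem:rule}(ii). Hence $M(\Lambda)\subset\Omega$. By downward induction, $\Lambda\subset\Omega$.

The set $A$ is homeomorphic to a disc, so it does not contain the bidisc $\Lambda$. Therefore $A$ is not a Stein compact. In fact, for $q\in\Lambda\setminus A$ it has no Stein neighbourhood at all in the complex surface $\C^2\setminus\{q\}$. This completes the proof of Theorem \ref{th:sharp}. \qed

\end{document}
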